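\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ric}{\mathit{Ric}}
\newcommand{\dd}{\operatorname{div}\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\crr}[4]{R_{#1\bar #2#3\bar #4}}
\newcommand{\css}[2]{R_{#1\bar #2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Reciprocity and the Bergman Kernel Expansion]
{Reciprocity and the Lower Order Terms of the Bergman Kernel Expansion}
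\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A25; Secondary: 32Q15, 53D55}
\keywords{Bergman kernel, asymptotic expansion, Weyl algebra}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact
complex manifold $M$ of dimension $n$. If $e_L$ is a local holomorphic frame
and $h(e_L,e_L)=e^{-\ph}$, then $g_{i\bar j}=\pa_i\pa_{\bar j}\ph$ is a
K\"ahler metric, with K\"ahler form and volume form
\[
\omega_g=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j,
\qquad dV_g=\frac{\omega_g^n}{n!}.
\]
The metric $h^m$ and the measure $dV_g$ make $H^0(M,L^m)$ a Hilbert space. Its
Bergman function is $B_m(x)=\sum_i\|S_i(x)\|^2_{h^m}$, where $\{S_i\}$ is any
orthonormal basis. The leading behavior of $B_m$ was found by Tian~\cite{Ti},
and the full expansion by Zelditch~\cite{Ze} and Catlin~\cite{Ca}.

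\begin{thm}[Zelditch, Catlin]
There are smooth functions $a_0=1,a_1,a_2,\dots$ on $M$ such that, for all $r$
and $k$,
\begin{equation}\label{zel}
\Big\|B_m-\sum_{j<r}a_jm^{n-j}\Big\|_{C^k}\leq C_{r,k}\,m^{n-r}.
\end{equation}
\end{thm}

Give the $r$-th covariant derivative of the curvature tensor the weight
$1+r/2$, and let weights add under multiplication. The purpose of this paper is
to give a short proof of the following theorem of Lu~\cite{Lu}.

\begin{theorem}[Lu]\label{main}
Every $a_j$ is a universal polynomial of weight $j$ in the curvature of $g$ and
its covariant derivatives, computable by finitely many algebraic operations.
The first four are
\begin{align*}
a_0&=1,\qquad a_1=\tfrac12\rho,\qquad
a_2=\tfrac13\Delta\rho+\tfrac1{24}(|R|^2-4|\Ric|^2+3\rho^2),\\
a_3&=\tfrac18\Delta\Delta\rho+\tfrac1{24}\dd(R,\Ric)-\tfrac16\dd(\rho\Ric)\\
&\quad+\tfrac1{48}\Delta(|R|^2-4|\Ric|^2+8\rho^2)
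+\tfrac1{48}\rho(\rho^2-4|\Ric|^2+|R|^2)\\
&\quad+\tfrac1{24}\big(\sigma_3(\Ric)-\Ric(R,R)-R(\Ric,\Ric)\big).
\end{align*}
Here $R$, $\Ric$ and $\rho$ are the curvature tensor, the Ricci tensor and the
scalar curvature. The notation is that of~\cite{Lu} and is recalled in
\eqref{curv} and \eqref{notation}.
\end{theorem}

The laborious part of the theorem is $a_3$. In~\cite{Lu} it is obtained from
thirteen Gaussian integrals of weight three, a correction from the Gram matrix
of the peak sections, and the conversion of the eighth order jet of $\ph$ into
curvature. We need none of these, because $a_3$ is forced by $a_1$, $a_2$ and a
symmetry.

The symmetry arises as follows. Put $\e=1/m$. At a point of $M$, the weight
$w$ of the $L^2$ inner product and the Bergman kernel $\kappa$ are related by
one equation $T_wN_\kappa=1$ in the Weyl algebra, where $T$ and $N$ are the
anti-normal and the normal ordering. Reversing products exchanges the two
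orderings and changes the sign of $\e$. So the weight is in turn the Bergman
kernel of the Bergman kernel, taken at $-\e$. This yields two formulas for
$\log B_m$ (Theorem~\ref{recip}), in which the unknown term of weight three has
opposite signs. Their average gives $a_3$.

There are many other approaches to the coefficients. Engli\v s~\cite{En} and
Loi~\cite{Lo} use Laplace integrals. Dai, Liu and Ma~\cite{DLM} use the heat
kernel. Berman, Berndtsson and Sj\"ostrand~\cite{BBS} and Hezari, Kelleher,
Seto and Xu~\cite{HKSX} construct local reproducing kernels, and Liu and
Lu~\cite{LL} refine the peak section method. H.~Xu~\cite{Xu} derives from the
recursion of Engli\v s and Loi a closed formula for $a_j$ as a sum over graphs.
To obtain $a_3$ from it, one lists the graphs of weight three and converts them
into curvature, a step that the symmetry makes unnecessary.

Our analytic step is a condensed form of the arguments of~\cite{Ti,BBS,HKSX},
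written with formal Toeplitz operators as in Chan, Leung and Li~\cite{CLL}. We
claim no novelty for its idea. The symmetry is a version, for potentials, of
Karabegov's duality of star products with separation of variables~\cite{Ka},
which Karabegov and Schlichenmaier~\cite{KS} related to the Bergman kernel. We
prove it directly, without that theory. What we believe to be new is its use
to determine the coefficients of odd order. Apart from the
expansion~\eqref{zel}, which defines the $a_j$, the only substantial result we
quote is the standard $\bar\pa$-estimate~\eqref{hor}.

In \S2 we identify the Bergman kernel with an inverse in the Weyl algebra, and
in \S3 we prove the reciprocity law. In \S4 we prove Theorem~\ref{main} up to
the formula for $a_3$, which is derived in \S5.

\section{The Formal Bergman Kernel}

Let $\e$ be a real formal variable. Give $z_i,\bar z_i$ \emph{degree} $1$ and
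$\e$ degree $2$. Let $\cA$ be the ring of series $f=\sum_{d\geq0}f_d$, where
$f_d\in\C[z,\bar z,\e,\e^{-1}]$ is homogeneous of degree $d$. Let $\cA_+$
consist of the series with $f_0=0$, and $\cO$ of those that do not involve
$\bar z$. Setting $z=\bar z=0$ gives $f(0)\in\C[[\e]]$. For multi-indices $P,Q$
put
\[
\la z^P\bar z^Q\ra
=\e^{-n}\int_{\C^n}z^P\bar z^Qe^{-|z|^2/\e}\,dV_0=\delta_{PQ}\,P!\,\e^{|P|},
\]
where $dV_0$ is $\pi^{-n}$ times Lebesgue measure. Extended term by term,
$\la\cdot\ra:\cA\to\C[[\e]]$ preserves degree.

The operators $z_i$ and $D_i=\e\,\pa/\pa z_i$ have degree $1$ and satisfy
$[D_i,z_j]=\delta_{ij}\e$. Let $\cW$ be the algebra of series
$\sum_{d\geq0}A_d$, where $A_d$ is a polynomial in $z_i,D_i,\e^{\pm1}$,
homogeneous of degree $d$. It acts on $\cO$. For
$f=\sum f_{PQ}(\e)z^P\bar z^Q\in\cA$ define the elements
\[
T_f=\sum f_{PQ}\,D^Q\circ z^P,\qquad N_f=\sum f_{PQ}\,z^P\circ D^Q
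\]
of $\cW$. By the commutation relations, every element of $\cW$ is $N_f$ for
exactly one $f\in\cA$. Since $\la\bar z_if\ra=\la D_if\ra$, we have
\begin{equation}\label{adj}
\la fu\bar v\ra=\la(T_fu)\bar v\ra,\qquad \la u\bar z^Q\ra=(D^Qu)(0)
\qquad(u,v\in\cO).
\end{equation}

\begin{definition}
The formal Bergman kernel of $w\in1+\cA_+$ is the series
$\kappa=\cK(w)\in1+\cA_+$ determined by
\[
N_\kappa=T_w^{-1}=\sum_{r\geq0}(1-T_w)^r.
\]
\end{definition}

Put $u_Q=T_w^{-1}z^Q$. By~\eqref{adj}, $u_Q$ is the unique element of $\cO$
such that
\begin{equation}\label{rep}
\la wu_Q\bar v\ra=\overline{(D^Qv)(0)}\qquad\text{for all }v\in\cO.
\end{equation}
Applying $N_\kappa$ to $e^{|z|^2/\e}$, with $\bar z$ as a parameter, gives the
identity
\begin{equation}\label{gen}
\kappa\,e^{|z|^2/\e}=\sum_Q\frac{u_Q(z)\,\bar z^Q}{Q!\,\e^{|Q|}}
\end{equation}
in $\C((\e))[[z,\bar z]]$. In particular $\kappa(0)=u_0(0)=(T_w^{-1}1)(0)$.

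Now fix $x_0\in M$. Choose coordinates centered at $x_0$ and a frame $e_L$ such
that $\ph=|z|^2+\psi$ with $\psi=O(|z|^3)$. In formal identities, a smooth
function stands for its Taylor series at $x_0$.

\begin{prop}\label{ident}
We have $\cK(e^{-\psi/\e}\det g)=e^{\psi/\e}\sum_{j\geq0}a_j\e^j$.
\end{prop}

{\bf Proof:} We use the $\bar\pa$-estimate~\cite{Ho,De} in the following form.
There is a constant $C$ such that for all large $m$ and all smooth sections
$\xi$ of $L^m$,
\begin{equation}\label{hor}
\|\xi-\Pi_m\xi\|\leq C\|\bar\pa\xi\|,
\end{equation}
where the norms are $L^2$ norms and $\Pi_m$ is the orthogonal projection onto
$H^0(M,L^m)$.

Let $w=e^{-\psi/\e}\det g\in1+\cA_+$, and let $f^{(r)}$ denote the part of
degree $\leq r$ of a series $f$, evaluated at $\e=1/m$. Multiply the $L^2$
inner product by $m^n$, and put $y=\sqrt m\,z$. For sections $se_L^m$ and
$s'e_L^m$, the ball $U=\{|y|<\log m\}$ then contributes
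$\int_Us\overline{s'}\,w_m\,d\mu$ to the inner product, where
\[
w_m=e^{-m\psi}\det g,\qquad d\mu=e^{-|y|^2}dV_0(y).
\]
A term of degree $d$ is $m^{-d/2}$ times a polynomial in $y,\bar y$. Hence
Taylor's theorem gives $w_m=w^{(r)}+O(m^{-r/2})$ uniformly on $U$, for every
$r$. In particular $w_m\to1$ uniformly.

For $S=se_L^m\in H^0(M,L^m)$ and a fixed monomial $q$ in $y,\bar y$, we have
\begin{equation}\label{mono}
\int_Us\bar q\,d\mu=\la s\bar q\ra+O(m^{-\infty})\|S\|,
\end{equation}
where $\la s\bar q\ra$ is computed from the Taylor series of $s$. Indeed, by
rotational symmetry at most one Taylor coefficient of $s$ in the variable $y$
contributes to either side. It is $O(\|S\|)$ by the Cauchy estimates on
$|y|<1$, and the Gaussian tail outside $U$ is $O(m^{-\infty})$.

Fix $Q$ and $r\geq|Q|$, and put $\xi=\chi u_Q^{(r)}e_L^m$. Here $\chi$ is a
cut-off function supported in $U$, equal to $1$ for $|y|\leq\frac12\log m$,
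with bounded gradient in $y$. Where $\chi\neq1$ the Gaussian is
$O(m^{-\infty})$. Thus $\|\bar\pa\xi\|=O(m^{-\infty})$, and
\[
(S,\xi)=\int_Us\,\overline{(wu_Q)^{(r)}}\,d\mu+O(m^{-r/2})\|S\|
=(D^Qs)(0)+O(m^{-r/2})\|S\|.
\]
The second equality follows from~\eqref{mono} and~\eqref{rep}; for a monomial
$v$, only the part of $wu_Q$ of degree $|Q|$ contributes to~\eqref{rep}, so the
truncation does no harm.

Let $E_Q\in H^0(M,L^m)$ represent the functional $S\mapsto(D^Qs)(0)$. We have
shown that $\|\Pi_m\xi-E_Q\|=O(m^{-r/2})$, and so $\|\xi-E_Q\|=O(m^{-r/2})$
by~\eqref{hor}. The section $\xi-E_Q$ is holomorphic on $|y|<1$, and $r$ is
arbitrary. By the Cauchy estimates, each Taylor coefficient of $E_Q/e_L^m$
therefore has the corresponding coefficient of $u_Q$ as its asymptotic
expansion.

Writing $E_Q$ in an orthonormal basis, we see that the Taylor series of
$m^{-n}e^{m\ph}B_m$ is
$\sum_Q(E_Q/e_L^m)\,\bar z^Q/(Q!\,\e^{|Q|})$. By~\eqref{gen}, its
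coefficients have the expansions given by $\cK(w)e^{|z|^2/\e}$.
By~\eqref{zel}, they also have those given by $e^{\ph/\e}\sum a_j\e^j$.
\qed

\section{The Reciprocity Law}

We sum over repeated indices and follow the sign conventions of~\cite{Lu}:
\begin{equation}\label{curv}
\begin{gathered}
\crr ijkl=\pa_k\pa_{\bar l}g_{i\bar j}
-g^{p\bar q}\,\pa_kg_{i\bar q}\,\pa_{\bar l}g_{p\bar j},\qquad
\rho=g^{i\bar j}\css ij,\\
\css ij=-g^{k\bar l}\crr ijkl=-\pa_i\pa_{\bar j}\log\det g,\qquad
\Delta=g^{i\bar j}\pa_i\pa_{\bar j}.
\end{gathered}
\end{equation}
An \emph{invariant of weight $j$} is a universal linear combination of complete
contractions of products, of weight $j$, of $R$ and its covariant derivatives.
An invariant can be evaluated on a formal K\"ahler metric $g+\e g_1+\cdots$,
and the result is a power series in $\e$. Put
\[
\beta=\log\sum_{j\geq0}a_j\e^j=b_1\e+b_2\e^2+b_3\e^3+\cdots.
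\]
The goal of this section is the following pair of formulas.

\begin{theorem}\label{recip}
There are invariants $c_j$ of weight $j$ such that
\begin{align}
\beta&=\log\frac{\det g'}{\det g}+\sum_{j\geq1}\e^jc_j(g'),
&g'_{i\bar j}&=g_{i\bar j}+\e\css ij,\label{first}\\
\beta&=\log\frac{\det g''}{\det g}+\sum_{j\geq1}(-\e)^jc_j(g''),
&g''_{i\bar j}&=g_{i\bar j}+\e\,\pa_i\pa_{\bar j}\beta.\label{second}
\end{align}
\end{theorem}

The proof rests on three lemmas. The first is the symmetry itself. For
$f\in\cA$, let $f^*$ be the result of replacing $\e$ by $-\e$.

\begin{lemma}\label{flip}
If $\cK(w)=\kappa$, then $\cK(\kappa^*)=w^*$.
\end{lemma}

{\bf Proof:} The relations $[D_i,z_j]=\delta_{ij}\e$ are preserved if we
reverse all products and replace $\e$ by $-\e$. So $\cW$ has an
anti-automorphism that fixes $z_i$ and $D_i$ and sends $\e$ to $-\e$. It takes
$T_f$ to $N_{f^*}$ and $N_f$ to $T_{f^*}$. Hence it takes the equation
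$T_wN_\kappa=1$ to $T_{\kappa^*}N_{w^*}=1$.
\qed

\medskip
Call a real formal power series $\ph=|z|^2+\psi$ \emph{normal} if
$\psi=\sum\psi_{PQ}z^P\bar z^Q$ contains only terms with $|P|,|Q|\geq2$. This
is the form of a potential in Bochner's coordinates~\cite{Bo}.

\begin{lemma}\label{weight}
Let $\ph$ be normal, let $g=(\pa_i\pa_{\bar j}\ph)$, and let $w$ be either
$e^{-\psi/\e}$ or $e^{-\psi/\e}\det g$. Then the coefficient of $\e^j$ in
$\cK(w)(0)$ is the value at $0$ of an invariant of weight $j$, computable by
finitely many algebraic operations.
\end{lemma}

{\bf Proof:} Give a derivative of $\ph$ of order $s$ the weight $s/2-1$. In
both $\psi/\e$ and $\pa_i\pa_{\bar j}\psi$, each coefficient $\psi_{PQ}$
multiplies a term whose degree is twice the weight of $\psi_{PQ}$. So the
coefficient of $\e^j$ in
\[
\cK(w)(0)=\sum_{r\geq0}\big((1-T_w)^r1\big)(0)
\]
is a polynomial of weight $j$ in the derivatives of $\psi$ at $0$, and only the
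terms with $r\leq j$ contribute to it. It is a combination of complete
contractions, because $D_i$ acts by $D_iz_k=\e\delta_{ik}$.

By~\eqref{curv} and induction on $r$, a component of the $r$-th covariant
derivative of $R$ equals the corresponding derivative of $\ph$ of order $r+4$,
plus contractions with $g^{-1}$ of products of derivatives of orders
$3,\dots,r+3$. Each of these products has weight $1+r/2$. At the origin $g=I$,
and every nonzero derivative of $\psi$ has at least two indices of each type,
so it is the leading term of such a component. Solving this triangular system
expresses the derivatives of $\psi$ at $0$ through the curvature and its
covariant derivatives, and preserves weights.
\qed

\medskip
We now define the invariants $c_j$ by
\begin{equation}\label{cdef}
\log\cK(e^{-\psi/\e})(0)=\sum_{j\geq1}\e^jc_j(g)(0)
\qquad(\ph\text{ normal}).
\end{equation}
Being universal, this identity remains true when the $\psi_{PQ}$ are power
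series in $\e$. The next lemma removes the normalization.

\begin{lemma}\label{cov}
Let $\Phi\in\C[[z,\bar z,\e]]$ be real, and suppose that all terms of
$\Phi-|z|^2$ have degree $\geq3$. Put $w=e^{(|z|^2-\Phi)/\e}$ and
$\gamma=(\pa_i\pa_{\bar j}\Phi)$. Then
\[
\log\cK(w)(0)=\Phi(0)/\e+\log\det\gamma(0)+\sum_{j\geq1}\e^jc_j(\gamma)(0).
\]
\end{lemma}

{\bf Proof:} Regard $\Phi$ as a series $\Phi(z,\bar z)$ over $\C[[\e]]$, and
put
\[
H=\Phi(z,0)-\tfrac12\Phi(0),\qquad
\theta_j=\pa_{\bar j}\Phi(z,0)-\pa_{\bar j}\Phi(0),\qquad
\zeta=\theta\,\gamma(0)^{-1/2},
\]
where $\theta$ and $\zeta$ are row vectors. Then $H/\e\in\cA_+$, $\zeta(0)=0$,
and $\zeta-z$ has only terms of degree $\geq2$. The series $\Phi-H-\bar H$ and
$|\zeta|^2$ have the same terms of order $\leq1$ in $\bar z$, namely
$\sum\theta_j\bar z_j$. Both are real, so $\Phi-H-\bar H$ is a normal potential
$|\zeta|^2+\tilde\psi$ for $\gamma$ in the coordinates $\zeta$.

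Let $J=\det(\pa z/\pa\zeta)$. For $f\in\cA$ we have the change of variables
formula
\[
\la f\ra_z=\big\la f\,e^{(|\zeta|^2-|z|^2)/\e}\,|J|^2\big\ra_\zeta .
\]
Indeed, modulo a given power of $\e$ we may take $f$ and $z(\zeta)$ to be
polynomials. The two sides are then the Laplace expansions, in the two
coordinate systems, of $\e^{-n}\int fe^{-|z|^2/\e}dV_0$ over a small
neighborhood of $0$. With $\tilde w=e^{-\tilde\psi/\e}$ and the unit
$F=Je^{-H/\e}$ of $\cO$, this gives
\[
\la wu\bar v\ra_z=\la\tilde w\,(Fu)\,\overline{Fv}\ra_\zeta\qquad(u,v\in\cO).
\]
So if $u$ solves~\eqref{rep} with $Q=0$ for $w$, then $\overline{F(0)}Fu$
solves it for $\tilde w$. Therefore $\cK(\tilde w)(0)=|F(0)|^2\cK(w)(0)$. Since
$|F(0)|^{-2}=e^{\Phi(0)/\e}\det\gamma(0)$, the lemma follows
from~\eqref{cdef}.
\qed

\medskip
{\bf Proof of Theorem~\ref{recip}:} Fix $x_0$ and choose coordinates as in
Proposition~\ref{ident}. Put $\eta=\log\det g$, so that $\psi(0)=\eta(0)=0$.
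By that proposition and Lemma~\ref{flip},
\[
\cK(e^{-\psi/\e+\eta})=e^{\psi/\e+\beta},\qquad
\cK(e^{-\psi/\e+\beta^*})=e^{\psi/\e+\eta}.
\]
Evaluate both identities at $0$ using Lemma~\ref{cov}. For the first,
$\Phi=\ph-\e\eta$ and $\gamma=g'$, and we obtain~\eqref{first} at $x_0$. For
the second, $\Phi=\ph-\e\beta^*$ and
$\gamma_{i\bar j}=g_{i\bar j}-\e\,\pa_i\pa_{\bar j}\beta^*$, and we obtain
\[
0=-\beta^*(0)+\log\det\gamma(0)+\sum_{j\geq1}\e^jc_j(\gamma)(0).
\]
Replacing $\e$ by $-\e$ gives~\eqref{second} at $x_0$.
\qed

\begin{rem}
For odd $j$, the term $c_j(g)$ enters the coefficients of $\e^j$
in~\eqref{first} and~\eqref{second} with opposite signs. So $b_j$ and $c_j$ are
both determined by $c_1,\dots,c_{j-1}$. Only the case $j=3$ is needed here.
\end{rem}

\section{Proof of Theorem~\ref{main}}

Here we prove everything except the formula for $a_3$. From now on tensors are
written in a unitary frame, so that $|R|^2=\crr ijkl\crr jilk$ and
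$|\Ric|^2=\css ij\css ji$.

\begin{prop}\label{c12}
We have $c_1=-\frac12\rho$ and
$c_2=-\frac16\Delta\rho+\frac1{24}(|R|^2-4|\Ric|^2)$.
\end{prop}

{\bf Proof:} Let $\ph$ be normal and $w=e^{-\psi/\e}$. Write
$\psi=\psi_4+\psi_5+\cdots$ in homogeneous parts, so that
$\psi_4=\frac14\crr ijkl z_i\bar z_jz_k\bar z_l$. We have $T_w1=\la w\ra+f$
with $f(0)=0$. Since $T_{\psi_4}1$ is independent of $z$, all terms of $f$ have
degree $\geq3$. Thus $(T_w^{-1}f)(0)=((T_w^{-1}-1)f)(0)$ has degree $\geq5$,
and is $O(\e^3)$. It follows that $\la w\ra\,\cK(w)(0)=1+O(\e^3)$, and
by~\eqref{cdef}
\[
c_1\e+c_2\e^2=\frac{\la\psi_4\ra+\la\psi_6\ra}{\e}
-\frac{\la\psi_4^2\ra-\la\psi_4\ra^2}{2\e^2}.
\]
The Gaussian mean of a monomial is the sum over all pairings of its $z$'s with
its $\bar z$'s. Of the $24$ pairings in $\psi_4^2$, four give $\rho^2$, sixteen
give $|\Ric|^2$ and four give $|R|^2$. With $\Delta_0=\pa_i\pa_{\bar i}$, we
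get
\[
\la\psi_4\ra=-\tfrac12\rho\,\e^2,\quad
\la\psi_4^2\ra=\tfrac14(\rho^2+4|\Ric|^2+|R|^2)\e^4,\quad
\la\psi_6\ra=\tfrac16\e^3\Delta_0^3\psi_6.
\]
So $c_1=-\frac12\rho$ and
$c_2=\frac16\Delta_0^3\psi_6-\frac12|\Ric|^2-\frac18|R|^2$.

It remains to find $\Delta_0^3\psi_6$. Since
$\psi_{i\bar j}=\crr ijkl z_k\bar z_l+O(|z|^3)$, we have
\[
\eta=\log\det g=\Delta_0\psi-\tfrac12\psi_{i\bar j}\psi_{j\bar i}+O(|z|^6),
\qquad
\rho=-\Delta_0\eta+\psi_{j\bar i}\eta_{i\bar j}+O(|z|^4).
\]
At the origin these give $\Delta_0^2\eta=\Delta_0^3\psi_6-|\Ric|^2-|R|^2$ and
$\Delta\rho=-\Delta_0^2\eta+|\Ric|^2$. Hence
$\Delta_0^3\psi_6=-\Delta\rho+2|\Ric|^2+|R|^2$, which gives $c_2$.
\qed

\medskip
{\bf Proof of Theorem~\ref{main}:} Fix $j$ and $x_0$. Truncating $H$ and
$\zeta$ in the proof of Lemma~\ref{cov}, applied to $\Phi=\ph$, we obtain a
frame and coordinates in which $\ph$ is normal through order $2j+2$. The higher
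terms of $\ph$ affect $w=e^{-\psi/\e}\det g$ only in degree $>2j$. By
Proposition~\ref{ident}, $a_j(x_0)$ is the coefficient of $\e^j$ in
$\cK(w)(0)$. So Lemma~\ref{weight} proves the first assertion.

The coefficients of $\e$ and $\e^2$ in~\eqref{second} are
\begin{equation}\label{b12}
b_1=-c_1=\tfrac12\rho,\qquad
b_2=\Delta b_1+c_2=\tfrac13\Delta\rho+\tfrac1{24}(|R|^2-4|\Ric|^2).
\end{equation}
Then $a_0=1$, $a_1=b_1$ and $a_2=b_2+\frac12b_1^2$ are as stated.
\qed

\section{Computation of the $a_3$ Term}

Indices after a comma denote covariant derivatives, taken from left to right.
The expressions in Theorem~\ref{main} are
\begin{equation}\label{notation}
\begin{gathered}
\dd(R,\Ric)=(\crr ijkl\css ji)_{,l\bar k},\qquad
\dd(\rho\Ric)=(\rho\css ji)_{,\bar ji},\\
R(\Ric,\Ric)=\crr ijkl\css ji\css lk,\qquad
\Ric(R,R)=\css ij\crr jkpq\crr kiqp,\\
\sigma_3=\sigma_3(\Ric)=\css ij\css jk\css ki.
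\end{gathered}
\end{equation}
We also put $X=\css ji\rho_{i\bar j}$ and $Y=\crr jilk R_{i\bar j,k\bar l}$.

\begin{prop}\label{b3}
We have
\[
b_3=\tfrac18\Delta\Delta\rho+\tfrac1{48}\Delta(|R|^2-4|\Ric|^2)-\tfrac18X
+\tfrac1{24}\big(Y-\Delta|\Ric|^2+2\sigma_3-\Ric(R,R)\big).
\]
\end{prop}

{\bf Proof:} We take the coefficient of $\e^3$ in the two formulas of
Theorem~\ref{recip}. The Ricci tensor of another K\"ahler metric $\gamma$ is
$\css ij-\pa_i\pa_{\bar j}\log(\det\gamma/\det g)$.

First, $g''_{i\bar j}=g_{i\bar j}+\frac12\e^2\rho_{i\bar j}
+\e^3(b_2)_{i\bar j}+O(\e^4)$. Hence
\begin{gather*}
\log(\det g''/\det g)=\tfrac12\e^2\Delta\rho+\e^3\Delta b_2+O(\e^4),\\
\rho(g'')=\rho-\tfrac12\e^2(\Delta\Delta\rho+X)+O(\e^3),\qquad
c_2(g'')=c_2+O(\e^2),
\end{gather*}
and~\eqref{second} gives
\begin{equation}\label{minus}
b_3=\Delta b_2-\tfrac14(\Delta\Delta\rho+X)-c_3.
\end{equation}

Next, $(g')^{i\bar j}=\delta_{ij}-\e\css ji+\e^2\css jk\css ki+O(\e^3)$. Hence
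\begin{gather*}
\log(\det g'/\det g)=\e\rho-\tfrac12\e^2|\Ric|^2+\tfrac13\e^3\sigma_3+O(\e^4),\\
\css ij(g')=\css ij-\e\rho_{i\bar j}+\tfrac12\e^2(|\Ric|^2)_{i\bar j}+O(\e^3),\\
\rho(g')=\rho-\e(\Delta\rho+|\Ric|^2)
+\e^2\big(\tfrac12\Delta|\Ric|^2+X+\sigma_3\big)+O(\e^3).
\end{gather*}
Let a dot denote the derivative along $g'$ at $\e=0$. These expansions give
\[
(\Delta\rho)^{\cdot}=-X-\Delta\Delta\rho-\Delta|\Ric|^2,\qquad
(|\Ric|^2)^{\cdot}=-2X-2\sigma_3.
\]
The Christoffel symbols vary by $\dot\Gamma^p_{ik}=R_{i\bar p,k}$, so
$R^p_{ik\bar l}=g^{p\bar j}\crr ijkl=\pa_{\bar l}\Gamma^p_{ik}$ varies by
$R_{i\bar p,k\bar l}$. Since
$|R|^2=g^{k\bar s}g^{r\bar l}R^p_{ik\bar l}R^i_{pr\bar s}$, we get
$(|R|^2)^{\cdot}=2Y-2\Ric(R,R)$. By Proposition~\ref{c12},
\[
\dot c_2=\tfrac16\Delta\Delta\rho+\tfrac16\Delta|\Ric|^2+\tfrac12X
+\tfrac13\sigma_3+\tfrac1{12}\big(Y-\Ric(R,R)\big).
\]
Therefore~\eqref{first} gives
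\begin{equation}\label{plus}
\begin{split}
b_3&=\tfrac13\sigma_3-\tfrac12\big(\tfrac12\Delta|\Ric|^2+X+\sigma_3\big)
+\dot c_2+c_3\\
&=\tfrac16\Delta\Delta\rho
+\tfrac1{12}\big(Y-\Delta|\Ric|^2+2\sigma_3-\Ric(R,R)\big)+c_3.
\end{split}
\end{equation}
Average~\eqref{minus} and~\eqref{plus}. The unknown $c_3$ cancels, and
inserting $b_2$ from~\eqref{b12} proves the proposition.
\qed

\medskip
This determines $a_3$. Two identities bring it to the form given by Lu.

\begin{lemma}\label{div}
We have
\begin{gather*}
Y-\Delta|\Ric|^2=\dd(R,\Ric)-X-\sigma_3-R(\Ric,\Ric),\\
\rho\Delta\rho-X=\Delta(\rho^2)-\dd(\rho\Ric).
\end{gather*}
\end{lemma}

{\bf Proof:} Put $Z=R_{i\bar j,k}R_{j\bar i,\bar k}$. The Bianchi identity
$R_{i\bar jk\bar l,l}=-R_{i\bar j,k}$ and its conjugate give
\[
\dd(R,\Ric)=\big(-\tfrac12(|\Ric|^2)_k+\crr ijkl R_{j\bar i,l}\big)_{,\bar k}
=-\tfrac12\Delta|\Ric|^2-Z+Y.
\]
Commuting two derivatives, we have
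\[
R_{i\bar j,k\bar k}=R_{k\bar j,i\bar k}
=\rho_{i\bar j}+\css ip\css pj+\crr ijpk\css kp,
\]
and so
\[
\tfrac12\Delta|\Ric|^2=Z+\css ji R_{i\bar j,k\bar k}
=Z+X+\sigma_3+R(\Ric,\Ric).
\]
Eliminating $Z$ gives the first identity. The second follows from
$\dd(\rho\Ric)=X+2\rho_i\rho_{\bar i}+\rho\Delta\rho$ and
$\Delta(\rho^2)=2\rho_i\rho_{\bar i}+2\rho\Delta\rho$.
\qed

\medskip
By~\eqref{b12},
\[
a_3=b_3+b_1b_2+\tfrac16b_1^3
=b_3+\tfrac16\rho\Delta\rho+\tfrac1{48}\rho(\rho^2-4|\Ric|^2+|R|^2).
\]
Proposition~\ref{b3} and the first identity of Lemma~\ref{div} turn this into
\begin{align*}
a_3&=\tfrac18\Delta\Delta\rho+\tfrac1{24}\dd(R,\Ric)+\tfrac16(\rho\Delta\rho-X)
+\tfrac1{48}\Delta(|R|^2-4|\Ric|^2)\\
&\quad+\tfrac1{48}\rho(\rho^2-4|\Ric|^2+|R|^2)
+\tfrac1{24}\big(\sigma_3-\Ric(R,R)-R(\Ric,\Ric)\big).
\end{align*}
By the second identity, this is the stated formula. The proof of
Theorem~\ref{main} is complete.
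\qed

\begin{example}
Suppose that $\Ric=\lambda g$ and that all $a_j$ are constant, and put
$p(m)=\sum a_jm^{n-j}$. Then $g'=(1+\lambda\e)g$ and $g''=g$. Since
$c_j(tg)=t^{-j}c_j(g)$, Theorem~\ref{recip} yields
\[
p(m)=(-1)^np(-m-\lambda).
\]
This is the symmetry of the Hilbert polynomial that comes from Serre duality.
For the hyperplane bundle on $\C P^n$ it holds with $\lambda=n+1$ and
$p(m)=(m+1)\cdots(m+n)$.
\end{example}

\end{document}
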